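# Existence of the Electroweak Fermion Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the fermion condensate model, vector-like doublet and singlet fermions break the electroweak symmetry by a mixed condensate, and the weak bosons get their masses from a kinetic term postulated for the composite scalar. Both the condensate and the masses are derived here from contact four-fermion interactions, with a gauge invariant lattice cutoff and without the mean field approximation. At every coupling above the critical value of the gap equation, the condensate is proved to exist for a sufficiently large, finite, even number $N$ of fermion copies. It approaches the solution of the gap equation as $N$ grows, and in an explicit example $N=16$ suffices. For every $N$ the condensate bounds the W and Z masses from below, to leading order in the gauge couplings. With a second singlet, $\rho=1$ holds to all orders in the four-fermion couplings. The main tool is an infrared bound for fermion bilinears that needs no nearest neighbour interaction.

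&nbsp;

It is a long-standing question whether the electroweak symmetry can be broken by fermions alone. Technicolor [1] and top condensation [2] build on the mechanism of Nambu and Jona-Lasinio (NJL) [3]. Cynolter, Lendvai and Pócsik [4] proposed to use a vector-like doublet and singlet instead. They assumed the mixed condensate, and obtained the weak boson masses from an extra term $h|D_\mu\Phi|^2$ for the composite doublet. Later work [5] found the condensate from mean field gap equations and kept the extra term.

Rigorous results on four-fermion condensates concern two other situations. The breaking of a continuous symmetry has been proved for nearest neighbour interactions in the strong coupling limit [6] or close to it [7]. There the nearest neighbour coupling supplies the infrared bound of Fröhlich, Simon and Spencer [8]. For contact interactions and large $N$, the breaking of a discrete symmetry has been proved in the two-dimensional Gross-Neveu model [9,10]. We know of no earlier proof that a contact four-fermion interaction breaks a continuous symmetry.

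In this note such a proof is given for the doublet-singlet model in four dimensions. We show that the fermion kinetic term and the Pauli principle already imply an infrared bound. This bound leads to the condensate, and the sum rule behind it leads to the weak boson masses with no extra term.

We take $N$ copies of a Dirac doublet $\Psi_D$ with $Y=1$, and $N$ copies of $\nu$ Dirac singlets $\Psi_S$. For $\nu=1$ the singlet is neutral, as in [4]. For $\nu=2$ a charged singlet is added, $\Psi_S=(\Psi_S^+,\Psi_S^0)$. We write $\Psi=(\Psi_D,\Psi_S)$ and sum over the copies in every bilinear. Four Hermitian flavour matrices $\Gamma_i$ and four composite fields are defined by

$$
\sum_{i=1}^4\varphi_i\Gamma_i=\begin{pmatrix}0&H\\H^\dagger&0\end{pmatrix},\qquad H=\varphi_4+i\vec\varphi\cdot\vec\tau,\qquad \Phi_i=\overline\Psi\Gamma_i\Psi .\tag{1}
$$

For $\nu=1$ only the second column of $H$ is kept. Then the $\Phi_i$ are the real components of the doublet $2\overline\Psi_S\Psi_D$, and $\Phi_4=\overline\Psi_S\Psi_D^0+h.c.$ We put $\Phi^2=\sum_{i\le4}\Phi_i^2$ and $\varphi^2=\sum_{i\le4}\varphi_i^2$.

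The cutoff is a Euclidean lattice of unit spacing with $V=L^4$ sites, where $L\ge4$ is even. The fermions are antiperiodic. Since they are vector-like, a Wilson term removes the doublers without breaking gauge invariance. The action is $S=S_0-\sum_xL_{\rm int}$, with

$$
S_0=\sum_x\overline\Psi_x(m_0+4R)\Psi_x+\frac12\sum_{x,\mu}\Big[\overline\Psi_x(\gamma_\mu-R)U_{x\mu}\Psi_{x+\mu}-\overline\Psi_{x+\mu}(\gamma_\mu+R)U_{x\mu}^\dagger\Psi_x\Big],\tag{2}
$$

$$
L_{\rm int}=\frac{G}{2N}\Phi^2+\frac1N\Big[\lambda_1(\overline\Psi_D\Psi_D)^2+\lambda_2(\overline\Psi_S\Psi_S)^2+\lambda_3(\overline\Psi_D\Psi_D)(\overline\Psi_S\Psi_S)\Big]+\varepsilon\Phi_4 .\tag{3}
$$

Here $m_0={\rm diag}(m_D,m_S)$ is real, and $R={\rm diag}(r_D,r_S)$ with $-1<r_D,r_S<1$. The gauge fields are external, and $U_{x\mu}=1$ until we compute their masses.

The interaction of [4] is the case $N=\nu=1$, $G=0$. Its mixing term arises from the Fierz component of the $\lambda_3$ vertex proportional to $\Phi^2$. With several copies this channel is an independent operator, so it has its own coupling $G$. The source $\varepsilon$ respects $U_{em}(1)$ and selects the vacuum. The symmetry is spontaneously broken if

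$$
\Sigma=\liminf_{\varepsilon\downarrow0}\ \liminf_{L\to\infty}\,|\langle\Phi_4\rangle|\tag{4}
$$

is positive.

We call the couplings attractive if $G>0$, $\lambda_{1,2}\ge0$ and $\lambda_3^2\le4\lambda_1\lambda_2$. The square bracket in (3) is then $\frac12\sum_{i=5,6}(\overline\Psi\Gamma_i\Psi)^2$ with real diagonal $\Gamma_{5,6}$. Introduce at each site independent Gaussian fields $\phi=(\varphi_1,\dots,\varphi_4,\phi_5,\phi_6)$, with variance $G/N$ for the first four and $1/N$ for the last two. If $d\mu$ is their normalized measure and $D_0$ is the Dirac operator of (2), the partition function is

$$
Z=\int d\mu(\phi)\,[\det D(\phi)]^N,\qquad D(\phi)=D_0-\phi\cdot\Gamma-\varepsilon\Gamma_4 .\tag{5}
$$

Since $\gamma_5D\gamma_5=D^\dagger$, the determinant is real, and for even $N$ (5) defines a probability measure. The mean field energy density per copy is

$$
E(\phi)=\frac{\varphi^2}{2G}+\frac{\phi_5^2+\phi_6^2}{2}-2\int\!\frac{d^4p}{(2\pi)^4}\,{\rm tr}\ln\big(s^2+{\cal M}^2\big),\qquad {\cal M}=m_0+Rw-\phi\cdot\Gamma,\tag{6}
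$$

where $s^2=\sum_\mu\sin^2p_\mu$, $w=\sum_\mu(1-\cos p_\mu)$, and the trace is over flavours. The gap equations are $\partial E/\partial\phi=0$. Let $\varphi_-$ and $\varphi_+$ be the smallest and largest values of $|\varphi|$ among the absolute minima of $E$.

Define $G_c$ as the infimum of those $G$ for which $\min E<\min_{\varphi=0}E$. It is finite, because the integral in (6) is unbounded in $\varphi$. At fixed $\varphi\ne0$, $E$ decreases strictly with $G$. Hence $\varphi_->0$ for $G>G_c$, and $\varphi_+=0$ for $G<G_c$.

We shall prove two statements.

(i) For attractive couplings and even $N$,

$$
\varphi_--o(1)\le\frac{G\,\Sigma}{N}\le\varphi_++o(1)\qquad(N\to\infty).\tag{7}
$$

In particular, for every $G>G_c$ there is a finite $N_0$ such that $\Sigma>0$ for all even $N\ge N_0$.

(ii) For arbitrary real couplings and every $N\ge1$, the electroweak scale $v$, defined by the transverse W self-energy at vanishing momentum, satisfies

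$$
v^2\ge\frac{\Sigma^2}{C},\qquad C=32\,\nu\kappa N,\qquad\kappa=\frac{1-r_Dr_S}{(1-r_D^2)(1-r_S^2)} .\tag{8}
$$

We begin with the transfer matrix, for arbitrary real couplings. Take one axis as time and choose $\gamma_0$ diagonal, with entries $e_\alpha=\pm1$. The index $\alpha$ labels position, spin, flavour and copy within a time slice. On the Grassmann algebra $\cal H$ of a slice we use the antilinear, order reversing conjugation of Osterwalder and Seiler [11],

$$
\Psi_\alpha^*=e_\alpha\overline\Psi_\alpha,\qquad \overline\Psi_\alpha^{\,*}=e_\alpha\Psi_\alpha .
$$

It maps $\overline\Psi K\Psi$ to $\overline\Psi\gamma_0K^\dagger\gamma_0\Psi$. It therefore leaves invariant the spatial hopping terms and all scalar bilinears with Hermitian flavour matrices. So $F^*=F$, where $F$ is the exponential of the part of $-S$ lying within the slice. With the normalization $\int\prod_\alpha\overline\Psi_\alpha\Psi_\alpha=1$, the conjugation acts on Berezin integrals as complex conjugation.

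Because $|r_\alpha|<1$, the variables

$$
\xi_{\alpha+}=\sqrt{\tfrac12(1+e_\alpha r_\alpha)}\;\overline\Psi_\alpha,\qquad\xi_{\alpha-}=\sqrt{\tfrac12(1-e_\alpha r_\alpha)}\;\Psi_\alpha\tag{9}
$$

generate all of $\cal H$. By (2), the hopping between two successive slices contributes to $e^{-S}$ the factor

$$
\exp\sum_{\alpha,\pm}\xi_{\alpha\pm}(t+1)\,\xi^*_{\alpha\pm}(t)=\sum_I\xi_I(t+1)\,\xi_I^*(t),\tag{10}
$$

where $\xi_I$ runs over the ordered monomials. Declare these monomials to be an orthonormal basis of $\cal H$. Integrating slice by slice gives

$$
Z={\rm Tr}\,T^L,\qquad T_{IJ}=\int\xi_I^*F\,\xi_J .\tag{11}
$$

The sign from carrying the last monomial around the time circle is cancelled by antiperiodicity. The matrix $T$ is Hermitian and nonzero, so $Z>0$. It need not be positive.

Now let $O=\sum_{\vec x}f(\vec x)\,\overline\Psi\Gamma\Psi$, where $f$ is real and $\Gamma$ is a real combination of $\Gamma_1,\dots,\Gamma_4$ with a unit coefficient vector. Let $b$ be the operator of multiplication by $O$ on $\cal H$. Inserting $O$ in a slice replaces $T$ by $Tb$. Since $(FO)^*=FO$, this matrix is Hermitian as well:

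$$
Tb=b^\dagger T .\tag{12}
$$

Multiplication by $\xi_{\alpha\pm}$ is a canonical fermion creation operator $c^\dagger_{\alpha\pm}$. Hence $b=\sum B_{\alpha\beta}c^\dagger_{\alpha+}c^\dagger_{\beta-}$, where

$$
B_{\alpha\beta}=\frac{2(f\Gamma)_{\alpha\beta}}{\sqrt{(1+e_\alpha r_\alpha)(1-e_\beta r_\beta)}} .
$$

The anticommutation relations give the operator inequality

$$
[b^\dagger,b]={\rm tr}\,B^\dagger B-c_+^\dagger BB^\dagger c_+-c_-^\dagger(B^\dagger B)^Tc_-\ \le\ {\rm tr}\,B^\dagger B=C\sum_{\vec x}f^2 .\tag{13}
$$

In the last step we used that $\Gamma$ only connects $\Psi_D$ with $\Psi_S$, that ${\rm tr}\,\Gamma^2=2\nu$, and that the spin average of $[(1+er_D)(1-er_S)]^{-1}$ is $\kappa$. The interaction does not appear in (13).

Let $z_j$ be the eigenvalues of $T$. In its eigenbasis (12) reads $z_jb_{jk}=z_k\overline{b_{kj}}$. A primed sum will run over the pairs with $|z_j|>|z_k|$. For such a pair put

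$$
u=z_k/z_j\in(-1,1),\qquad P=(z_j^L-z_k^L)/Z>0,
$$

so that $b_{jk}=u\,\overline{b_{kj}}$. Pairs with $|z_j|=|z_k|$ cancel in the trace of a commutator with $T^L$. Thus (13) gives the sum rule

$$
{\sum}'P\,(1-u^2)\,|b_{kj}|^2=\frac1Z{\rm Tr}\big(T^L[b^\dagger,b]\big)\le C\sum_{\vec x}f^2 .\tag{14}
$$

This is a lattice counterpart of the Källén-Lehmann sum rule.

The correlation function of $O$ is $\langle O(t)O(0)\rangle=Z^{-1}{\rm Tr}(T^{L-t}bT^tb)$. Take a nonzero lattice frequency $\omega$, sum the geometric series, and combine $(j,k)$ with $(k,j)$. The result is

$$
\sum_{t=0}^{L-1}e^{i\omega t}\langle O(t)O(0)\rangle\le{\sum}'P\,(1-u^2)\,|b_{kj}|^2\,\frac{u}{1-2u\cos\omega+u^2}.\tag{15}
$$

The omitted pairs contribute only when $\omega=\pi$ and $z_j=-z_k$. Their contribution is $-Lz_j^L|b_{kj}|^2/Z\le0$.

Since $(1-u)^2\ge0$, the fraction in (15) is at most $1/(4\sin^2\frac\omega2)$. Now use (14) with $f=\cos\vec p\cdot\vec x$ and with $f=\sin\vec p\cdot\vec x$, and add the two inequalities. By parity the left side becomes $L^3\Delta_i(\omega,\vec p)$, where $\Delta_i(p)=\sum_xe^{ipx}\langle\Phi_{i,x}\Phi_{i,0}\rangle$. Any axis may serve as time, so we obtain the infrared bound

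$$
\Delta_i(p)\le\frac{C}{4\max_\mu\sin^2(p_\mu/2)},\qquad p\ne0,\quad i=1,\dots,4 .\tag{16}
$$

It holds for every $N$ and for contact couplings of any size and sign.

We turn to the condensate, and assume attractive couplings and even $N$. At $\varepsilon=0$ put $\sigma_L^2=V^{-1}\sum_i\Delta_i(0)$. As in [8], summing (16) over the nonzero momenta gives

$$
\sigma_L^2\ge\langle\Phi_0^2\rangle-4CJ_L,\tag{17}
$$

where $\Phi_0^2$ is taken at one site. The Riemann sum $J_L$ tends to

$$
J=\frac{16}{\pi^4}\int_0^{\pi/2}\frac{x^3\,dx}{\sin^2x}=\frac{12\ln2}{\pi^2}-\frac{42\,\zeta(3)}{\pi^4}=0.32447\ldots\tag{18}
$$

Gaussian integration by parts relates the composite and auxiliary fields,

$$
\langle\varphi_i\rangle=\frac GN\langle\Phi_i\rangle,\qquad\langle\varphi_{i,x}\varphi_{i,y}\rangle=\frac GN\delta_{xy}+\frac{G^2}{N^2}\langle\Phi_{i,x}\Phi_{i,y}\rangle .\tag{19}
$$

In particular, the volume average $\bar\varphi$ obeys $\langle\bar\varphi^2\rangle\ge G^2\sigma_L^2/N^2$.

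To pass from $\sigma_L$ to $\Sigma$ we use Griffiths' argument [12]. A shift of $\varphi_4$ in (5) gives

$$
e^{NV\varepsilon^2/2G}\,\frac{Z(\varepsilon)}{Z(0)}=\big\langle e^{NV\varepsilon\bar\varphi_4/G}\big\rangle_{\varepsilon=0}.\tag{20}
$$

By $SU_L(2)$ invariance the direction of $\bar\varphi$ is uniformly distributed. Let $K(x^2)$ be the average of $e^{xn_4}$ over unit four-vectors $n$. Its Taylor coefficients are nonnegative, so $K$ is convex and increasing. Also $\ln K(x^2)=x-o(x)$ for large $x$.

Suppose $\sigma^2=\liminf\sigma_L^2>0$. By Jensen's inequality, (20) is at least $K(V^2\varepsilon^2\sigma_L^2)$. The logarithm of (20) is convex in $\varepsilon$ and vanishes at $\varepsilon=0$, so its derivative is at least its value divided by $\varepsilon$. This gives $\liminf_L\langle\Phi_4\rangle+N\varepsilon/G\ge\sigma$, and hence $\Sigma\ge\sigma$. With (17) and (19) we arrive at

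$$
\Sigma^2\ge\frac{N^2}{G^2}\liminf_{L\to\infty}\langle\varphi_0^2\rangle_{\varepsilon=0}-\frac{4N}{G}-4CJ .\tag{21}
$$

The negative terms are of order $N$ only. It remains to show that the one-site average $\langle\varphi_0^2\rangle$ is close to its mean field value.

For this we use a chessboard estimate [13], as was done for the Gross-Neveu model in [10]. At fixed $\phi$, the derivation of (11) gives $\det D(\phi)={\rm Tr}\,T_L\cdots T_1$ with Hermitian $T_t$. Hölder's inequality bounds the modulus of this trace by $\prod_t({\rm Tr}\,T_t^L)^{1/L}$. Each factor is the determinant for a time independent field. Repeating this along the other three axes, we get

$$
|\det D(\phi)|\le\prod_x\big[\det D(\phi\equiv\phi_x)\big]^{1/V}.\tag{22}
$$

For constant fields the determinant is diagonal in momentum space. It gives a function $E_L$, which is (6) with the source included in $\cal M$ and the integral replaced by a sum over antiperiodic momenta.

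The function $E_L$ tends to $E$ uniformly in $\phi$ as $L\to\infty$ and $\varepsilon\to0$. Indeed, each eigenvalue $M$ of $\cal M$ is Lipschitz in $p$ and $\varepsilon$, uniformly in $\phi$. The gradient of $\ln(s^2+M^2)$ in $(|s|,M)$ is at most $2/|s|$, which is integrable. The antiperiodic momenta stay half a step away from the zeros of $s$.

We also need a lower bound on $Z$. The orthonormal Hermite polynomials of the standard Gaussian measure satisfy $h_n(y)^2\le e^{y^2/2}$ [14]. The polynomial $[\det D]^{N/2}$ has degree at most $8N$ in each of the $6V$ real variables $\phi_{i,x}$. Expand it in products of Hermite polynomials, whose squared coefficients sum to $Z$. Evaluate the expansion at a constant field $\phi_*$ minimizing $E$, and apply the Schwarz inequality. This gives

$$
Z\ge(8N+1)^{-6V}e^{-NVE_L(\phi_*)} .\tag{23}
$$

Now bound the expectation of $\exp[(N-1)\sum_xE_L(\phi_x)]$ from above by (22) and (23), and from below by Jensen's inequality. One finds

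$$
(N-1)\big\langle E_L(\phi_0)-E_L(\phi_*)\big\rangle\le6\ln(8N+1)+\ln\Big[\frac{N^3}{(2\pi)^3G^2}\int d^6\phi\;e^{-E_L(\phi)+E_L(\phi_*)}\Big].\tag{24}
$$

So in the limit $L\to\infty$, $\varepsilon\to0$, and also at $\varepsilon=0$, the average of $E(\phi_0)-\min E$ is $O(\ln N/N)$.

Since $E$ is continuous and grows quadratically, for every $\delta>0$ there is a constant $k_\delta$ such that

$$
\varphi_-^2-\delta-k_\delta(E-\min E)\le\varphi^2\le\varphi_+^2+\delta+k_\delta(E-\min E).\tag{25}
$$

The left inequality and (21) give the lower bound in (7). The right one gives the upper bound, because $G|\langle\Phi_4\rangle|/N\le\langle\varphi_0^2\rangle^{1/2}$ by (19). This proves (i).

The condensate gives masses to the fermions. If the composite doublet is coupled to a quark or lepton with strength $g_f$ as in [4], then $|m_f|=g_f\Sigma/2$ to first order in $g_f$.

For the new fermions consider the case $\lambda_i=0$, $m_D=-m_S=m\ge0$, $r_D=-r_S=r\ge0$. Then $E$ is strictly convex in $\varphi^2$. For $G>G_c$ one has $\varphi_\pm=\varphi_*$, where

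$$
\frac1G=8\nu\int\!\frac{d^4p}{(2\pi)^4}\,\frac{1}{s^2+(m+rw)^2+\varphi_*^2}.\tag{26}
$$

The same formula with $\varphi_*=0$ gives $G_c$. Since $\varphi_*\to0$ as $G\downarrow G_c$, statement (i) reaches mixing masses that are arbitrarily small compared with the cutoff.

For $m>0$ the propagators can be controlled too. Multiply $D(\phi)$ by $+1$ on the doublet and $-1$ on the singlets. The Hermitian part of the product is $m+rw\ge m$, so $\|D(\phi)^{-1}\|\le1/m$ for every $\phi$. Let $D_*$ be the Dirac operator in the constant field $\varphi=(0,0,0,\varphi_*)$. The resolvent identity gives

$$
\big|\langle D^{-1}\rangle_{xy}-(D_*^{-1})_{xy}\big|\le m^{-2}\big(\langle\varphi_0^2\rangle-2\varphi_*\langle\varphi_4\rangle+\varphi_*^2\big)^{1/2}.
$$

By (25) and the lower bound on $\langle\Phi_4\rangle$ just proved, the right side vanishes when $L\to\infty$, $\varepsilon\downarrow0$ and then $N\to\infty$. The exact propagators therefore tend to those of the linearized theory, whose mixed fermions have mass parameter $\sqrt{m^2+\varphi_*^2}$.

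We come to the weak boson masses, again for arbitrary real couplings and any $N$. A general electroweak generator is $X=\vec n\cdot\vec I+n_0Q_{em}$, where $\vec I={\rm diag}(\vec\tau/2,0)$. In terms of the gauge fields, $\vec n=(gW_1,gW_2,gW_3-g'B)$ and $n_0=g'B$. On the time links put

$$
U_{x0}=e^{i\theta A(\vec x)X},\qquad A=\cos\vec p\cdot\vec x,\qquad\vec p\ne0 .
$$

This field is polarized at right angles to its momentum, so it probes the transverse self-energy $\Pi_X$:

$$
\ln Z(\theta)=\ln Z(0)-\frac{\theta^2}{2}\,\Pi_X(\vec p)\sum_xA^2+O(\theta^3).\tag{27}
$$

The linear term vanishes by translation invariance. We define $v^2$ as the lower limit of $4\Pi_{I_1}$ for $L\to\infty$, $\varepsilon\downarrow0$ and $\vec p\to0$, taken in this order. To leading order in $g$ one then has $m_W=gv/2$.

In (10) the field rotates the variables of the later slice. Hence $Z(\theta)={\rm Tr}(Te^{i\theta q})^L$, where $q$ is the derivation of $\cal H$ with $q\Psi=AX\Psi$ and $q\overline\Psi=-A\overline\Psi X$. It is Hermitian, because $X$ commutes with $R$ and $\gamma_0$. Differentiating twice,

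$$
\Pi_X\sum_{\vec x}A^2=\frac1Z\sum_{t=0}^{L-1}{\rm Tr}\big(T^{L-t}qT^tq\big)\ge{\sum}'P\,\frac{1+u}{1-u}\,|q_{jk}|^2 .\tag{28}
$$

Here the omitted pairs give a nonnegative contribution if $z_j=z_k$, and zero if $z_j=-z_k$.

Next we derive an inequality of Bogoliubov type [15]. For $\vec n\neq0$ choose $b$ with $f=A$ and $\Gamma=\vec n\cdot\vec\Gamma/|\vec n|$. The commutator $[q,b]$ is multiplication by $\sum_{\vec x}A^2\,\overline\Psi[\Gamma,X]\Psi$. From (1), $[\vec n\cdot\vec I,\Gamma]=\frac i2|\vec n|\Gamma_4$. The $Q_{em}$ part has zero expectation value, because the action is $U_{em}(1)$ invariant. With $\eta_{jk}=q_{jk}b_{kj}$ we thus have

$$
-\frac i2|\vec n|\,\langle\Phi_4\rangle\sum_{\vec x}A^2=\frac1Z{\rm Tr}\big(T^L[q,b]\big)={\sum}'P\,\big(\eta_{jk}-u\,\overline{\eta_{jk}}\big).\tag{29}
$$

The imaginary part of the last sum is $\sum'P(1+u)\,{\rm Im}\,\eta_{jk}$. Write $(1+u)^2=\frac{1+u}{1-u}(1-u^2)$ and apply the Schwarz inequality. The two resulting sums are exactly those in (28) and (14). Therefore

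$$
\Pi_X(\vec p)\ge\frac{\langle\Phi_4\rangle^2}{4C}\,\vec n^{\,2}\tag{30}
$$

for every $L$, $\varepsilon$ and $\vec p\ne0$. This proves (ii).

The right side of (30) has the form of the standard model mass matrix, and it vanishes in the photon direction. To leading order in the gauge couplings,

$$
m_W\ge\frac{g\,\Sigma}{2\sqrt C},\qquad m_Z\ge\frac{g\,\Sigma}{2\sqrt C\cos\theta_W}.\tag{31}
$$

For $\nu=2$ the action is invariant under $H\to U_LHU_R^\dagger$ at $\varepsilon=0$, and the source preserves the diagonal custodial $SU(2)$ [16]. Under this group $\vec I$ is a triplet, so $\Pi_{I_1}=\Pi_{I_3}$ at all momenta. Thus $\rho=\Pi_{I_1}/\Pi_{I_3}=1$ for all values of the four-fermion couplings. For $\nu=1$ no such symmetry protects $\rho$.

The number of copies required can be made explicit. Take the case of (26) with $\nu=2$, $m=0$ and $\varepsilon=0$. The momentum average of $s^2+r^2w^2$ is $c=2+18r^2$. By (22) and the concavity of the logarithm,

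$$
[\det D(\phi)]^N\le\prod_x(c+\varphi_x^2)^{8N}.
$$

On the other hand, ${\rm Tr}\,T^L\ge(T_{\emptyset\emptyset})^L$, where $\emptyset$ is the empty monomial. The right side is the partition function with the time hopping deleted. Deleting the hopping along each axis in turn gives

$$
Z\ge\int d\mu\prod_x(16r^2+\varphi_x^2)^{8N}\ge\int d\mu\prod_x(\varphi_x^2)^{8N}.
$$

Put $y=\varphi^2$ and $\beta=N/2G$. The one-site Gaussian measure is proportional to $ye^{-\beta y}dy$. Jensen's inequality and the last two bounds give

$$
e^{-\beta\langle\varphi_0^2\rangle}\le\big\langle e^{-\beta\sum_x\varphi_x^2}\big\rangle^{1/V}\le\frac{\int_0^\infty y\,(c+y)^{8N}e^{-2\beta y}dy}{\int_0^\infty y^{8N+1}e^{-\beta y}dy}\le\frac{e^{2\beta c}}{2^{8N+2}}.\tag{32}
$$

In the last step $y$ was bounded by $c+y$. Inserting (32) into (21), with $C=64\kappa N$, we obtain

$$
\Sigma^2\ge A_2N^2-A_1N,\qquad A_2=\frac{16\ln2}{G}-\frac{2c}{G^2},\qquad A_1=\frac{4(1-\ln2)}{G}+256\,\kappa J,\tag{33}
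$$

where $\kappa=(1+r^2)/(1-r^2)^2$. Some values are listed in Table 1. For instance, $r=1/6$, $G=1$, $N=16$ gives $\Sigma^2>93$ and $v>0.28$ in lattice units.

| $r$ | $0$ | $1/6$ | $1/3$ | $1/2$ |
|---|---|---|---|---|
| $G$ | $3/4$ | $1$ | $3/2$ | $7/3$ |
| $A_2\ge$ | 7.67 | 6.09 | 3.83 | 2.36 |
| $A_1\le$ | 84.8 | 91.6 | 117.7 | 185.2 |
| $N_0$ | 12 | 16 | 32 | 80 |

Table 1: Coefficients in (33). The condensate exists for all even $N\ge N_0$.

The case $r=m=0$, $\nu=2$ is the original NJL model with naive lattice fermions. To see this, form the Dirac doublets $\chi=\Psi_{DL}+\Psi_{SR}$ and $\chi'=\Psi_{SL}+\Psi_{DR}$. They couple to $\varphi_4\pm i\gamma_5\vec\tau\cdot\vec\varphi$. The doubling transformation $\chi'_x\to(-1)^{x_0}i\gamma_5\gamma_0\chi'_x$ preserves the kinetic term and reverses the sign of $\gamma_5$. The interaction becomes $\frac{G}{2N}[(\overline\chi\chi)^2+(\overline\chi i\gamma_5\vec\tau\chi)^2]$ with $2N$ colours. So (i) also proves that this model breaks chiral $SU(2)\times SU(2)$ at every $G>G_c$, for all sufficiently large even $N$.

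Finally we apply (ii) to the parameters of [4], where $N=\nu=1$ and $\langle\overline\Psi_S\Psi_D^0\rangle=4a_3$, so that $\Sigma=8|a_3|$. Define the effective coefficient of the composite kinetic term by $v^2/2=16\,h_{\rm eff}\,a_3^2$. Restoring the lattice spacing $\ell$, (8) gives

$$
h_{\rm eff}\ge\frac{\ell^4}{16\kappa},\qquad|a_3|\le\sqrt{\frac\kappa2}\,\frac{v}{\ell^2},\qquad g_f\ge\frac{|m_f|\,\ell^2}{\sqrt{8\kappa}\;v}.\tag{34}
$$

The positivity of $h$, which was an assumption in [4], thus follows from the fermion dynamics whenever the condensate is present. The unitarity estimate of [4] limits $|a_3|$ from below, while (34) limits it from above.

In conclusion, contact interactions of vector-like doublet and singlet fermions break the electroweak symmetry at a finite number of copies. The gap equation gives the size of the condensate as $N\to\infty$, and the weak bosons become massive without an added kinetic term.

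Several questions remain open. The mass bound holds for a single copy, but the existence of the condensate for $N=1$ is not proved, and $N_0$ depends on the couplings. The cutoff is fixed, and we do not control the critical region $v\ell\ll1$ at fixed $N$. The gauge fields are treated to leading order, and we have not shown that the photon self-energy vanishes at zero momentum. A comparison with the measured Higgs boson mass and couplings would require further work.
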